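\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of Lu's conjecture for surfaces in $\Sph^4$]
{A short proof of Lu's conjecture for minimal surfaces in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed minimal surface in $\Sph^4$, let $S$ be the squared length of the
second fundamental form $h$, and let $\lambda_2$ be the smaller eigenvalue of
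Lu's fundamental matrix. Ge, Li and Zhang showed that $S+\lambda_2$ is constant
only for the totally geodesic sphere, the Clifford torus and the Veronese
surface. We give a short proof of their theorem. If $S+\lambda_2$ is constant,
then the first derivative test shows that $\nabla h$ vanishes at a minimum point
of $S$. Simons' identity at this one point gives $S+\lambda_2\leq2$, which is
the range of Lu's first-gap theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed minimal submanifold $M^n$ immersed in the unit sphere
$\Sph^{n+m}$. All manifolds are taken to be connected, and they need not be
orientable. When we identify $M$ with a model submanifold, we refer to the image
of the immersion. Write $h$ for the second fundamental form and $A^\alpha$ for
the shape operators in a local orthonormal normal frame. The \emph{fundamental
matrix} of Lu \cite{Lu11} is the Gram matrix
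\[
        \mathcal A=\bigl(\langle A^\alpha,A^\beta\rangle\bigr)_{m\times m},
        \qquad
        \langle A,B\rangle=\tr(AB^{T}).
\]
Its eigenvalues $\lambda_1\geq\cdots\geq\lambda_m\geq0$ do not depend on the
frame, and their sum is $S=|h|^2$. For $m=1$ one sets $\lambda_2=0$. The
pinching theorems of Simons \cite{Sim}, Chern--do Carmo--Kobayashi \cite{CDK}
and Li--Li \cite{LiLi} are unified by the following result.

\begin{theorem}[Lu's first-gap theorem {\cite[Theorem 6]{Lu11}}]\label{thm:lu}
A closed minimal submanifold $M^n$ of $\Sph^{n+m}$ with $S+\lambda_2\leq n$
everywhere is totally geodesic, or a Clifford minimal hypersurface of a great
$\Sph^{n+1}$, or the Veronese surface in a great $\Sph^4$.
\end{theorem}

Lu went on to ask whether there is a gap above the value $n$.

\begin{conjecture}[Lu's second-gap conjecture \cite{Lu11}]\label{conj:lu}
Given $n$ and $m$, there is an $\varepsilon(n,m)>0$ such that no closed minimal
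submanifold $M^n$ of $\Sph^{n+m}$ has $S+\lambda_2$ equal to a constant in
$(n,n+\varepsilon(n,m)]$.
\end{conjecture}

For hypersurfaces this is a theorem of Peng--Terng \cite{PT}. For surfaces,
Ding--Ge--Li--Yang \cite{DGLY} proved it when $M$ is a $2$-sphere, while
Li--Zhao \cite{LZ} found flat minimal tori that violate it in each codimension
$m\geq3$. For $n\geq3$, Ding--Li--Yang--Zhang \cite{DLYZ} have recently shown
that it holds exactly when $m\leq n$. The case $n=m=2$ was settled by
Ge--Li--Zhang \cite{GLZ} through the following classification. Our purpose is
to give a short proof of it.

\begin{theorem}[Ge--Li--Zhang \cite{GLZ}]\label{thm:main}
Suppose that a closed minimal surface $M^2$ immersed in $\Sph^4$ satisfies
$S+\lambda_2\equiv c$ with $c$ constant. Then $c\in\{0,2\}$, and exactly one of
the following holds:
\begin{enumerate}
\item[(i)] $M$ is a totally geodesic $2$-sphere, and $c=0$;
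\item[(ii)] $M$ is a Clifford torus in a great $\Sph^3\subset\Sph^4$, and $c=2$;
\item[(iii)] $M$ is the Veronese surface, and $c=2$.
\end{enumerate}
\end{theorem}

Combined with \cite{PT} and \cite{LZ}, this yields the following.

\begin{corollary}[\cite{GLZ}]
Conjecture~\ref{conj:lu} is true for $(n,m)=(2,2)$. For $n=2$ it is therefore
true if and only if $m\leq2$.
\end{corollary}

In view of Theorem~\ref{thm:lu}, the content of Theorem~\ref{thm:main} is the
inequality $c\leq2$. The proof in \cite{GLZ} solves for the connection forms of
a canonical frame on the open set $\{\lambda_1>\lambda_2>0\}$. From their
exterior derivatives it obtains an explicit formula for the length of
$\nabla\sqrt{\lambda_2}$, whose sign is then analyzed. Points with
$\lambda_1=\lambda_2$ are reached by means of Morrey's analyticity theorem, and
the cases $\lambda_2\equiv0$ and $\lambda_1\equiv\lambda_2$ are treated in two
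further lemmas.

The proof below replaces all of these steps by one observation. In codimension
two, $\lambda_2$ is the \emph{smallest} eigenvalue of $\mathcal A$. Hence
$S+\|A^4\|^2\geq c$ in every normal frame $e_3,e_4$, and the frame can be chosen
so that equality holds at a given point. At a minimum point of $S$ we thus have
two smooth functions with vanishing gradient, and the Codazzi equations then
force $\nabla h=0$ there. Simons' identity finishes the argument. We never
differentiate an eigenvector of $\mathcal A$, so points with
$\lambda_1=\lambda_2$ need no special attention.

Several ingredients come from earlier work. The use of Theorem~\ref{thm:lu} for
$c\leq2$, and the choice of a point where $\lambda_2=c-S$ is largest, are as in
\cite{GLZ}. The idea of studying the norms $\|A^\alpha\|^2$ separately is Lu's
\cite{Lu11}. Comparing an eigenvalue with a Rayleigh quotient is a standard
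device, and it is applied to $\lambda_1$ in \cite[Section~2]{DLYZ} to bound
$\Delta\lambda_1$ from below. The general plan of using the Codazzi equations at
an extremum of a curvature function goes back to Hilbert's proof of Liebmann's
theorem \cite{Hil}. A recent instance for hypersurfaces of $\Sph^4$, also at a
minimum of $S$, is \cite[Lemma~5.2]{Hyp}.

Section~2 collects the standard formulas. Section~3 proves that $\nabla h=0$ at
a minimum of $S$, and Section~4 deduces Theorem~\ref{thm:main}.

\section{Preliminaries}

Let $M^2$ be a minimal surface immersed in $\Sph^4$. Take a local orthonormal
frame with $e_1,e_2$ tangent and $e_3,e_4$ normal, and let
$i,j,k\in\{1,2\}$ and $\alpha,\beta\in\{3,4\}$. The matrices
$A^\alpha=(h^\alpha_{ij})$ are symmetric and trace-free, so
\begin{equation}\label{eq:algebra}
        \|A^\alpha\|^2=2(h^\alpha_{11})^2+2(h^\alpha_{12})^2,
        \qquad
        \det\mathcal A=4\bigl(h^3_{11}h^4_{12}-h^3_{12}h^4_{11}\bigr)^2.
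\end{equation}

Fix $p\in M$. At $p$, choose $e_3,e_4$ so that
$\mathcal A=\operatorname{diag}(\lambda_1,\lambda_2)$, and choose $e_1,e_2$ so
that $A^3$ is diagonal. Since $\langle A^3,A^4\rangle=0$, we then have
\begin{equation}\label{eq:normal-form}
        A^3(p)=\begin{pmatrix}a&0\\0&-a\end{pmatrix},
        \qquad
        A^4(p)=\begin{pmatrix}0&b\\b&0\end{pmatrix},
\end{equation}
where $\lambda_1(p)=2a^2$ and $\lambda_2(p)=2b^2$. Extend the frame to a
neighborhood of $p$ by parallel transport, in the tangent and normal bundles,
along the geodesics issuing from $p$. We call the resulting smooth frame
\emph{adapted at $p$}. The form \eqref{eq:normal-form} is required only at $p$.
The tangent and normal connection forms vanish at $p$, so the components of
$\nabla h$ there are $h^\alpha_{ijk}=e_k(h^\alpha_{ij})$.

By the Codazzi equations $h^\alpha_{ijk}$ is symmetric in $i,j,k$, and by
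minimality $h^\alpha_{122}=-h^\alpha_{111}$ and
$h^\alpha_{222}=-h^\alpha_{112}$. Therefore
\[
        \sum_{i,j,k}(h^\alpha_{ijk})^2
        =4\sum_k(h^\alpha_{11k})^2
        =4\sum_k(h^\alpha_{12k})^2 .
\]
In a frame adapted at $p$, this gives
\begin{equation}\label{eq:codazzi}
        |\nabla h|^2=4|\nabla h^3_{11}|^2+4|\nabla h^4_{12}|^2
        \qquad\text{at }p,
\end{equation}
where the right-hand side involves the gradients of the functions $h^3_{11}$
and $h^4_{12}$.

Finally, with $\Delta=\operatorname{div}\nabla$, Simons' identity
\cite{Sim,CDK} (see also \cite[Section~5]{Lu11}) for a minimal surface in a
unit sphere is
\[
        \frac12\Delta S
        =|\nabla h|^2+2S
         -\sum_{\alpha,\beta}\langle A^\alpha,A^\beta\rangle^2
         -\sum_{\alpha,\beta}\|[A^\alpha,A^\beta]\|^2 .
\]
By \eqref{eq:normal-form}, the first sum is $\lambda_1^2+\lambda_2^2$ and the
second is $16a^2b^2=4\lambda_1\lambda_2$. Since $S=\lambda_1+\lambda_2$, the
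identity becomes
\begin{equation}\label{eq:simons}
        \frac12\Delta S
        =|\nabla h|^2+S(2-S-\lambda_2)-\lambda_2(\lambda_1-\lambda_2).
\end{equation}

\section{The local lemma}

\begin{lemma}\label{lem:key}
Let $M^2$ be a minimal surface immersed in $\Sph^4$ with
$S+\lambda_2\equiv c>0$. If $S$ has a local minimum at $p$, then
$\nabla h(p)=0$.
\end{lemma}

\begin{proof}
Use a frame adapted at $p$, and note that $a\neq0$ because $c>0$. A diagonal
entry of a symmetric matrix is at least its smallest eigenvalue. Hence, near
$p$,
\begin{equation}\label{eq:comparison}
        S+\|A^4\|^2\geq S+\lambda_2=c,
\end{equation}
with equality at $p$. Thus both of the smooth functions
\[
        S=\|A^3\|^2+\|A^4\|^2
        \qquad\text{and}\qquad
        S+\|A^4\|^2
\]
have a local minimum at $p$. It follows that $p$ is a critical point of
$\|A^3\|^2$ and of $\|A^4\|^2$. By \eqref{eq:algebra} and
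\eqref{eq:normal-form}, this means
\[
        a\,\nabla h^3_{11}=0,
        \qquad
        b\,\nabla h^4_{12}=0
        \qquad\text{at }p.
\]
So $\nabla h^3_{11}(p)=0$, and $\nabla h^4_{12}(p)=0$ if $b\neq0$.

If $b=0$, the nonnegative function $\lambda_2=c-S$ has a local maximum equal to
$0$ at $p$, so it vanishes near $p$. Then $\det\mathcal A=0$ near $p$, that is,
$h^3_{11}h^4_{12}-h^3_{12}h^4_{11}=0$. Differentiating at $p$, where
$h^3_{12}=h^4_{11}=h^4_{12}=0$, we get $a\,\nabla h^4_{12}(p)=0$.

In either case \eqref{eq:codazzi} gives $\nabla h(p)=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We claim that $c\leq2$. We may assume $c>0$, so that $S>0$ everywhere. As $M$ is
closed, $S$ attains its minimum at some point $p$. By Lemma~\ref{lem:key} and
\eqref{eq:simons}, at $p$ we have
\[
        0\leq\frac12\Delta S
        =S(2-c)-\lambda_2(\lambda_1-\lambda_2)
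        \leq S(2-c),
\]
which proves the claim.

By Theorem~\ref{thm:lu}, $M$ is now a totally geodesic sphere, a Clifford torus
in a great $\Sph^3$, or the Veronese surface. For these surfaces $(S,\lambda_2)$
equals $(0,0)$, $(2,0)$ and $(\frac43,\frac23)$, respectively. The three cases
are therefore mutually exclusive, and $c$ equals $0$, $2$ and $2$.
\end{proof}

The proof is complete, and the two remarks below are not needed for it.

\begin{remark}
Codimension two is used in \eqref{eq:comparison}, and in \eqref{eq:codazzi},
where further normal directions would contribute further terms.
Lemma~\ref{lem:key} does fail in higher codimension. Calabi's minimal sphere in
$\Sph^6$ \cite{Cal} has $S=\frac53$ and $\lambda_1=\lambda_2=\frac56$, and
Simons' identity gives $|\nabla h|^2=\frac56$ at every point.
\end{remark}

\begin{remark}
Lemma~\ref{lem:key} also allows one to replace Theorem~\ref{thm:lu} by two older
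facts. The first is that $\lambda_1\equiv\lambda_2$ on a minimal $2$-sphere,
because the holomorphic quartic Hopf differential vanishes (see
\cite[Section~3]{DGLY}). The second is that a closed minimal surface in $\Sph^3$
with $S\equiv2$ is the Clifford torus, and one in $\Sph^4$ with
$S\equiv\frac43$ is the Veronese surface \cite{CDK}.

Indeed, let $0<c\leq2$. The Gauss curvature satisfies $2K=2-S\geq\lambda_2$. So
either $\lambda_2\equiv0$, or the Gauss--Bonnet theorem shows that $M$ is covered
by a $2$-sphere, and then $\lambda_1\equiv\lambda_2$. In both cases $S$ is
constant and $\lambda_2(\lambda_1-\lambda_2)\equiv0$. Lemma~\ref{lem:key} gives
$\nabla h\equiv0$, and \eqref{eq:simons} gives $c=2$. If
$\lambda_1\equiv\lambda_2$, then $S\equiv\frac43$ and $M$ is the Veronese
surface. If $\lambda_2\equiv0$, a local unit normal field spanning
$\ker\mathcal A$ is parallel, because $\mathcal A$ is. Its shape operator is
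zero, so it is a constant vector of $\R^5$. Hence $M$ lies in a great $\Sph^3$
and has $S\equiv2$, so it is the Clifford torus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cal}
E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres},
J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{CDK}
S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a
sphere with second fundamental form of constant length}, in: Functional Analysis
and Related Fields, Springer, 1970, 59--75.

\bibitem{DGLY}
W. R. Ding, J. Q. Ge, F. G. Li and X. Z. Yang, \emph{Lu's conjecture for minimal
surfaces}, arXiv:2601.07194.

\bibitem{DLYZ}
W. R. Ding, F. G. Li, X. Z. Yang and Y. H. Zhang, \emph{A solution to Lu's
second gap conjecture}, arXiv:2609.33552.

\bibitem{GLZ}
J. Q. Ge, F. G. Li and Y. H. Zhang, \emph{Lu's conjecture for minimal surfaces
in codimension two}, arXiv:2607.21336.

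\bibitem{Hil}
D. Hilbert, \emph{Ueber Fl\"achen von constanter Gaussscher Kr\"ummung},
Trans. Amer. Math. Soc. \textbf{2} (1901), 87--99.

\bibitem{LiLi}
A.-M. Li and J. M. Li, \emph{An intrinsic rigidity theorem for minimal
submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem{LZ}
F. G. Li and Y. H. Zhao, \emph{Flat minimal tori and Lu's second-gap
conjecture}, arXiv:2606.30432.

\bibitem{Lu11}
Z. Q. Lu, \emph{Normal scalar curvature conjecture and its applications},
J. Funct. Anal. \textbf{261} (2011), 1284--1308; arXiv:0803.0502.

\bibitem{PT}
C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant
scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud.
\textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{Sim}
J. Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) \textbf{88} (1968), 62--105.

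\bibitem{Hyp}
\emph{Rigidity of closed hypersurfaces in $\Sph^4$ with two constant curvature
functions}, preprint, arXiv:2612.32209.

\end{thebibliography}

\end{document}
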